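\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}

\title{Gauss Maps and Invariant Subvarieties of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Krieger and Reschke on
subvarieties invariant under a surjective endomorphism of a complex abelian
variety. The theorems of Ueno, Matsumura, and Kobayashi and Ochiai are not used.
Instead, the graph of the Gauss map defines an invariant, integer-valued
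quadratic form on the endomorphism ring, and periodicity follows from the
pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the subvarieties of a complex abelian variety that an
endomorphism maps onto themselves. Subvarieties are always closed, reduced, and
irreducible, and an endomorphism need not fix the origin. The basic result on
the subject comes from the work of Pink and Roessler on the Manin--Mumford
conjecture:

\begin{theorem}[\cite{PinRoe}, Theorem 2.4]\label{PRThm}
If an isogeny $f$ from a complex abelian variety $A$ to itself has no root of
unity among its eigenvalues on $H^{1,0}(A)$, then every subvariety $V$ with
$f(V)=V$ is a coset of an abelian subvariety.
\end{theorem}

Krieger and Reschke determined what happens for arbitrary eigenvalues. We write
$\Stab^0_A(V)$ for the identity component of the group of translations that
preserve $V$, and $\kappa(V)$ for the Kodaira dimension of a resolution of $V$.

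\begin{theorem}[\cite{KriRes}, Theorem 1.2]\label{MainThm}
Let $V$ be a subvariety of a complex abelian variety $A$, put $B=\Stab^0_A(V)$,
and let $f:A\to A$ be a surjective endomorphism with $f(V)=V$. There exist a
subvariety $W\subseteq V$ and an integer $k\geq1$ for which
\[
V=B+W,\qquad \kappa(W)=\dim(W)=\kappa(V),
\]
and $f^k(B+w)=B+w$ for all $w\in W$.
\end{theorem}

The proof in \cite{KriRes} rests on two substantial results. By Ueno's structure
theorem \cite{Uen}, the quotient $Y=V/B$ is of general type; by the finiteness
theorem of Kobayashi and Ochiai \cite{KobOch}, the induced self-map of $Y$ then
has finite order. The argument in \cite{PinRoe} is parallel, with the second
step supplied by a degree computation and Matsumura's theorem \cite{Mat} that a
variety of general type has a finite birational automorphism group. (See also
\cite{PinRoe2}, which treats semiabelian varieties in any characteristic.)

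Our purpose is to prove Theorem \ref{MainThm} without any of these results. We
measure a homomorphism by the $L^2$ norm of its derivative along $Y$, in the
metric that $Y$ receives from its Gauss map. The square of this seminorm is an
intersection number, so it is an integer and it is unchanged by composition
with the self-map. Two iterates must therefore be at distance zero, and finite
order follows. (See \S\ref{Order} below.) This step involves neither
pluricanonical maps nor groups or families of rational maps. The assertions
about Kodaira dimension come from the same Gauss map through one chain of
inequalities, which also removes the appeals in \cite{KriRes} to Poincar\'e
reducibility and to the behavior of $\kappa$ in fiber bundles. (See
\S\ref{Main} below.)

For completeness we also deduce the quantitative form of Theorem \ref{PRThm}:

\begin{corollary}[\cite{KriRes}, Corollary 1.3]\label{Cor}
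In the situation of Theorem \ref{MainThm}, either $\kappa(V)=0$ and $V$ is a
coset of $B$, or more than $\kappa(V)$ of the eigenvalues of $f^*$ on
$H^{1,0}(A)$, counted with multiplicity, are roots of unity.
\end{corollary}

The closest precedent for our argument is a remark at the end of
\cite[\S2]{PinRoe}, reproduced in \cite[Proposition 1]{Roe}. There the theorems
of Ueno and Matsumura are avoided when no eigenvalue is an algebraic unit: the
cycle class of $Y$ forces a product of $2\dim(Y)$ eigenvalues on $H^1$ to equal
$1$. We use the class of the graph of the Gauss map in place of the class of
$Y$, and then no hypothesis on the eigenvalues is needed. We have not found this
argument elsewhere, but its ingredients are well known. The dimension of the
Gauss image (Lemma \ref{GaussLemma}) and its bearing on Kodaira dimension are
classical \cite[\S4]{GriHar}, and we claim no novelty for the proof we include;
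compare \cite[Proposition 3.1]{Deb}, which considers the abelian subvariety
generated by a fiber, and \cite{Wei}. Gauss maps of higher order were used by
Abramovich \cite{Abr} to study Kodaira dimension, and by Pillay and Ziegler
\cite{PilZie} in the setting of difference fields. The idea of regarding maps as
lattice points of bounded length comes from the standard proof that a polarized
abelian variety has finitely many automorphisms \cite[\S21]{Mum}, and from
effective versions of the de Franchis theorem \cite{Kan,NarPir}.

\medskip
\noindent All proofs are in \S2: we compute the dimension of the Gauss image in
\S\ref{Gauss}, treat subvarieties with finite stabilizer in \S\ref{Order}, and
prove Theorem \ref{MainThm} and Corollary \ref{Cor} in \S\ref{Main}.

\section{Invariant Subvarieties and Their Gauss Maps}

Write $A=T/\Lambda$ with $T=\Lie(A)$, and let $\exp:T\to A$ be the projection.
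We identify each tangent space of $A$ with $T$, and each homomorphism $A\to A$
with its derivative in $\End_{\mathbb C}(T)$. A surjective endomorphism has the
form $f(a)=\phi(a)+\tau$, where $\tau\in A$ and $\phi$ is an isogeny; thus
$\phi$ is invertible on $T$. (See, e.g., \cite{Mum}.)

The Gauss map of a $d$-dimensional subvariety $V\subseteq A$ is the morphism
\[
\gamma:V_{\reg}\longrightarrow \mathrm{Gr}(d,T)\subseteq
\mathbb P=\mathbb P({\textstyle\bigwedge^d}T),\qquad v\longmapsto T_vV,
\]
defined on the smooth locus of $V$. We let $r(V)$ denote the dimension of its
image.

\subsection{Dimension of the Gauss Image}\label{Gauss}

\begin{lemma}\label{GaussLemma}
If $V\subseteq A$ is a subvariety and $B=\Stab^0_A(V)$, then
$r(V)=\dim(V)-\dim(B)$.
\end{lemma}

\begin{proof}
For an abelian subvariety $C\subseteq A$, consider the Zariski closed subset
\[
V_C=\{v\in V_{\reg}\mid \Lie(C)\subseteq T_vV\}
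\]
of $V_{\reg}$. Suppose that $V_C=V_{\reg}$. Then each $\xi\in\Lie(C)$ is a vector
field tangent to $V_{\reg}$, so for $v\in V_{\reg}$ we have $v+\exp(t\xi)\in V$
for small $t$, and hence for all $t\in\mathbb C$ by analytic continuation. Thus
$V+C=V$ and $C\subseteq B$. Abelian subvarieties are determined by sublattices
of $\Lambda$, so there are only countably many. By Baire's theorem we may
therefore fix $v\in V_{\reg}$ that lies in no $V_C$ with $C\not\subseteq B$.

Let $Z$ be the closure in $A$ of an irreducible component through $v$ of the
fiber $\gamma^{-1}(\gamma(v))$. The images of the maps
\[
s_m:Z^{2m}\to A,\qquad
(z_1,\dots,z_{2m})\mapsto (z_1-z_2)+\dots+(z_{2m-1}-z_{2m})
\]
form an increasing chain of subvarieties. For large $m$ they all equal one
subvariety $C$, which is closed under subtraction and so is an abelian
subvariety. By generic smoothness of $s_m:Z^{2m}\to C$, the space $\Lie(C)$ is a
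sum of tangent spaces $T_zZ$ at general points $z\in Z$, and these satisfy
$T_zZ\subseteq T_zV=T_vV$. So $v\in V_C$, whence $Z-v\subseteq C\subseteq B$.
The theorem on fiber dimension now gives
$r(V)\geq\dim(V)-\dim(Z)\geq\dim(V)-\dim(B)$. The reverse inequality holds
because $\gamma$ is constant on cosets of $B$.
\end{proof}

\subsection{Subvarieties with Finite Stabilizer}\label{Order}

\begin{proposition}\label{OrderProp}
Let $Y\subseteq A$ be a subvariety preserved by only finitely many translations,
and let $f$ be a surjective endomorphism of $A$ with $f(Y)=Y$. Then some iterate
of $f$ is the identity on $Y$.
\end{proposition}

\begin{proof}
Write $f=\phi+\tau$. We may assume that $d=\dim(Y)\geq1$. Let
$\Gamma\subseteq A\times\mathbb P$ be the closure of the graph of the Gauss map
$\gamma$ of $Y$. Choose K\"ahler forms $\theta$ on $A$ and $\omega$ on
$\mathbb P$ with integral cohomology classes and with $\theta$
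translation-invariant. For any $\psi\in\End_{\mathbb C}(T)$, the constant form
$\psi^*\theta$ on $T$ descends to $A$, and we set
\[
Q(\psi)=\int_\Gamma\psi^*\theta\wedge\omega^{d-1}.
\]
The integral of a closed form over $\Gamma$ is the pairing of its cohomology
class with the integral homology class $[\Gamma]$. In particular, $Q(\psi)$ is
an integer when $\psi$ is a homomorphism of $A$. We need two further properties.

\smallskip
(1) \emph{The function $\|\psi\|=Q(\psi)^{1/2}$ is a seminorm, and $\|\psi\|=0$
only if $\psi$ vanishes on $T_yY$ for general $y\in Y$.} Indeed, $r(Y)=d$ by
Lemma \ref{GaussLemma}, so $\gamma$ is an immersion on a dense Zariski open set
$U\subseteq Y_{\reg}$, and $\eta=\gamma^*\omega$ is a K\"ahler form on $U$. Let
$|\psi|_y$ be the Hilbert--Schmidt norm of $\psi:(T_yY,\eta)\to(T,\theta)$.
Computing in an orthonormal basis of $T_yY$ gives
\[
Q(\psi)=\int_U\psi^*\theta\wedge\eta^{d-1}=\frac1d\int_U|\psi|_y^2\,\eta^d,
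\]
which proves both claims.

\smallskip
(2) \emph{We have $\|\psi\phi\|=\|\psi\|$ for all $\psi$.} Indeed,
$T_{f(y)}Y=\phi(T_yY)$ for general $y\in Y$, so the finite self-map
$F=f\times\bigwedge^d\phi$ of $A\times\mathbb P$ sends $\Gamma$ onto itself, say
with degree $\delta$. It acts linearly on $\mathbb P$, so $F^*\omega$ is
cohomologous to $\omega$. Hence
\[
\delta\int_\Gamma\omega^d=\int_\Gamma F^*\omega^d=\int_\Gamma\omega^d,
\qquad
\delta\,Q(\psi)=\int_\Gamma F^*(\psi^*\theta\wedge\omega^{d-1})=Q(\psi\phi).
\]
As $\int_\Gamma\omega^d=\int_U\eta^d>0$, the first equation gives $\delta=1$,
and the second gives the claim.

\smallskip
By (2), all powers of $\phi$ have the same seminorm. Since $\End_{\mathbb C}(T)$
is finite-dimensional, two of them are at distance less than $1$: for some
$n,k\geq1$,
\[
\|\phi^k-\id\|=\|\phi^{k+n}-\phi^n\|<1.
\]
But $Q(\phi^k-\id)$ is an integer, so it is zero. By (1), the morphism
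$y\mapsto f^k(y)-y$ has zero derivative at a general point of $Y$, and so is a
constant $c$ on $Y$. Now $Y+c=f^k(Y)=Y$, so $c$ has finite order $m$ by
hypothesis, and $f^{km}(y)=y+mc=y$ for all $y\in Y$.
\end{proof}

\subsection{Structure of Invariant Subvarieties}\label{Main}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $q:A\to A/B$ be the projection and put $Y=q(V)$. Then $V=q^{-1}(Y)$, so the
stabilizer of $Y$ is the finite group $\Stab_A(V)/B$. Write $f=\phi+\tau$. For
$b\in B$ we have $V+\phi(b)=f(V+b)=V$; as $\phi(B)$ is connected and has the
dimension of $B$, it equals $B$. So $f$ induces a surjective endomorphism
$\bar f$ of $A/B$ with $\bar f(Y)=Y$. By Proposition \ref{OrderProp}, some
$\bar f^k$ is the identity on $Y$, and therefore
\[
f^k(B+v)=B+f^k(v)=B+v\qquad\text{for all }v\in V.
\]

Choose a subvariety $W\subseteq V$ of least dimension with $q(W)=Y$; then
$V=B+W$. We have $\dim(W)=\dim(Y)$. Otherwise every fiber of $W\to Y$ would have
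positive dimension and would meet any hyperplane section of $W$, so a component
of such a section would still map onto $Y$. It remains to check the chain
\[
\dim(W)=r(V)\leq\kappa(V)\leq\kappa(B\times W)=\kappa(W)\leq\dim(W),
\]
which forces equality throughout. The first equality is Lemma \ref{GaussLemma}.
The Pl\"ucker coordinates of the Gauss map of $V$ are the restrictions of the
constant holomorphic forms of degree $\dim(V)$ on $A$; these pull back to
canonical forms on a resolution of $V$, so $r(V)\leq\kappa(V)$. Addition
$B\times W\to V$ is a surjection between varieties of the same dimension, so
pulling back pluricanonical forms gives $\kappa(V)\leq\kappa(B\times W)$.
Finally, $\kappa(B\times W)=\kappa(W)$ because $B$ has trivial canonical bundle,
and $\kappa(W)\leq\dim(W)$ by definition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Keep the notation above, so that $\dim(Y)=\kappa(V)$. If $Y$ is a point, then
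$V$ is a coset of $B$. If not, the Gauss map of $Y$ is non-constant by Lemma
\ref{GaussLemma}, so the tangent spaces of $Y_{\reg}$ span a subspace of
$T/\Lie(B)$ of dimension greater than $\kappa(V)$. Since $\bar f^k$ is the
identity on $Y$, the map induced by $\phi^k$ is the identity on this subspace.
Thus more than $\kappa(V)$ eigenvalues of $\phi$ are $k$-th roots of unity, and
the same holds for its transpose, which is $f^*$ on $H^{1,0}(A)$.
\end{proof}

Theorem \ref{PRThm} follows at once, since its hypothesis excludes the second
alternative in Corollary \ref{Cor}.

\end{document}
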